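# Graph potentials and Mathieu functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Belmans–Galkin–Mukhopadhyay that graph potentials define a topological quantum field theory. The exponential of the vertex potential is a diagonal tensor in the basis of Mathieu functions. This evaluates the integral attached to a trivalent graph by a formula in which the graph no longer appears. The proof uses no mutations, no moves between pair of pants decompositions, and no classification of two-dimensional field theories.

## 1 Introduction

In this paper we reprove the main result of Belmans–Galkin–Mukhopadhyay [1], the existence of the *graph potential field theory*. Its essential content is that an integral attached to a trivalent graph is the same for all graphs of a given genus. The original proof compares graphs one local move at a time. We evaluate the integral instead.

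Section 1.1 recalls the definitions and Section 1.2 states the results. The proof occupies Sections 2 and 3. Sections 4 and 5 are complements, which recover the trace formula and the mutation invariance from [1].

### 1.1 Graph potentials

**The potential.** Consider the symmetric Laurent polynomial
$$W(x,y,z)=xyz+\frac{x}{yz}+\frac{y}{xz}+\frac{z}{xy}.$$
Put $W_0=W$ and $W_1(x,y,z)=W(x^{-1},y,z)$. Then $W_1$ is also symmetric, and inverting any one variable exchanges $W_0$ and $W_1$.

Let $\gamma$ be a connected trivalent graph with vertex set $V\neq\emptyset$, genus (first Betti number) $g$, and $n$ numbered leaves. Loops and multiple edges are allowed. Counting half-edges gives $\#V=2g-2+n$. A *coloring* is a map $c\colon V\to\mathbb F_2$, and its *parity* is $\epsilon=\sum_v c(v)$.

Attach a variable to each internal edge, and variables $z_1,\dots,z_n$ to the leaves. The *graph potential* $\widetilde W_{\gamma,c}$ is the sum over $v\in V$ of $W_{c(v)}$, evaluated at the variables of the three half-edges at $v$.

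**The integrals.** All variables are integrated over the unit circle $S^1$, with Haar measure of total mass one. For $t\in\mathbb C$ put
$$\mathcal K_{\gamma,c}(z_1,\dots,z_n)=\int\exp\bigl(t\widetilde W_{\gamma,c}\bigr),$$
where we integrate over the internal variables. This function is smooth on $(S^1)^n$ and entire in $t$. For a single uncolored vertex with three leaves it is
$$K(x,y,z)=\exp\bigl(tW(x,y,z)\bigr).$$
For $n=0$ it is the exponential generating function of the *period sequence*, which consists of the constant terms of the powers of $\widetilde W_{\gamma,c}$.

### 1.2 Overview of the results

**A closed formula.** Let $\mathcal H=L^2(S^1;\mathbb C)$.

**Theorem A.** *For every real $t\neq0$ there are an orthonormal basis $(\varphi_k)_{k\ge0}$ of $\mathcal H$, numbers $\kappa_k\in\mathbb C$ and signs $\sigma_k=\pm1$ such that, for all $(\gamma,c)$,*
$$\mathcal K_{\gamma,c}(z_1,\dots,z_n)=\sum_{k\ge0}\sigma_k^{\epsilon}\,\kappa_k^{2g-2+n}\,\varphi_k(z_1)\cdots\varphi_k(z_n).\tag{1}$$
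*For every $t\in\mathbb C$ the function $\mathcal K_{\gamma,c}$ is symmetric and depends only on $(g,n,\epsilon)$.*

We denote this function by $\mathcal K_{g,n,\epsilon}$.

**The field theory.** Theorem A and Fubini's theorem give the main theorem of [1].

**Theorem B** (Belmans–Galkin–Mukhopadhyay). *For every $t\in\mathbb C$, assigning $\mathcal H$ to the circle and $K$ to the pair of pants defines a two-dimensional topological quantum field theory $\mathrm Z^{\mathrm{gp}}(t)$ on the restricted bordism category $\mathrm{RBord}_2$, with values in Hilbert spaces.*

The source and target categories are specified in Section 3.1.

### 1.3 Comparison to earlier work

**The original proof.** We refer throughout to the arXiv version of [1]. The argument there has three stages.

1. Each elementary transformation of a graph is lifted to a rational change of coordinates, with two cases according to the colors.
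2. This change of coordinates is made in the integrals. It need not preserve the cycle of integration, which for periods is handled using amoebas and homology.
3. Independence of the decomposition is deduced using the moves of Hatcher–Thurston [4] and the correspondence between the associativity equation and field theories. The one-holed torus is checked separately.

We replace all three by one differential equation for $K$. Beyond elementary real and complex analysis, we import only the existence of an eigenbasis for a Sturm–Liouville operator on the circle.

**Multiplication kernels.** Kontsevich–Odesskii found the kernel $K$ independently, and they also verify its associativity by a rational substitution [7, Example 2.2.2]. The principle that an operator with simple spectrum gives a diagonal multiplication is the starting point of their paper. Kernels on which an operator acts identically in all three variables also occur in the analytic Langlands program, see Klyuev–Raman [6].

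**Mathieu functions.** The analytic ingredients are classical. Lemma 2.2 is Ince's theorem [5]. Moreover,
$$W(e^{i\alpha},e^{i\beta},e^{i\theta})=4\cos\alpha\cos\beta\cos\theta-4i\sin\alpha\sin\beta\sin\theta,$$
so Proposition 2.3 is a form of the expansion of a plane wave in elliptic coordinates. It is closely related to Whittaker's integral equations, see [8] and [9, Chapter XIX]. We prove both statements below. Our contribution is their application to graph potentials, with the resulting formula (1), which we have not found in the literature.

## 2 Graph potentials in the Mathieu basis

### 2.1 The Mathieu operator

Write $x=e^{i\theta}$ and $D=x\,\partial/\partial x$. The *Mathieu operator* is
$$L=D^2-4t^2(x^2+x^{-2})=-\frac{d^2}{d\theta^2}-8t^2\cos2\theta.$$
A subscript indicates the variable in which an operator acts.

**Lemma 2.1.** *We have $L_xK=L_yK=L_zK$.*

*Proof.* Write $W=px+q/x$, where $p=yz+1/(yz)$ and $q=y/z+z/y$. Then
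$$D_x^2W=W,\qquad (D_xW)^2=W^2-4pq,\qquad pq=y^2+y^{-2}+z^2+z^{-2}.$$
Since $D_x^2K=\bigl(tD_x^2W+t^2(D_xW)^2\bigr)K$, we get
$$L_xK=\Bigl(tW+t^2W^2-4t^2\bigl(x^2+x^{-2}+y^2+y^{-2}+z^2+z^{-2}\bigr)\Bigr)K.$$
The right-hand side is symmetric in $x,y,z$. ∎

Now let $t$ be real and nonzero. We use the following textbook fact [3, Chapter 7]: if $U$ is a smooth real function on the circle, then $\mathcal H$ has an orthonormal basis of smooth real-valued eigenfunctions of $-d^2/d\theta^2+U$. Choose such a basis for $L$, so that
$$L\varphi_k=\lambda_k\varphi_k,\qquad \int\varphi_k\varphi_l=\delta_{kl}.\tag{2}$$
These are the *Mathieu functions*.

**Lemma 2.2** (Ince). *Every eigenvalue of $L$ is simple.*

*Proof.* Suppose that $u=\sum u_mx^m$ and $v=\sum v_mx^m$ are independent eigenfunctions with eigenvalue $\lambda$. As $L$ commutes with $x\mapsto-x$, we may take each of them to be even or odd in $x$. Their Wronskian $uDv-vDu$ is a nonzero constant, hence even. So $u$ and $v$ have the same parity.

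Let $m$ run through the integers of that parity. Both coefficient sequences satisfy
$$(m^2-\lambda)u_m=4t^2(u_{m-2}+u_{m+2}).$$
It follows that $u_mv_{m+2}-u_{m+2}v_m$ is independent of $m$. It tends to zero as $m\to\infty$, so it vanishes. Thus a nontrivial combination of $u$ and $v$ has vanishing coefficients at $m$ and $m+2$. By the recurrence that combination is zero, a contradiction. ∎

Since $L$ also commutes with $x\mapsto x^{-1}$, the lemma gives signs $\sigma_k$ with $\varphi_k(x^{-1})=\sigma_k\varphi_k(x)$.

### 2.2 Diagonalizing a vertex

**Proposition 2.3.** *There are $\kappa_k\in\mathbb C$ such that, for $\epsilon\in\{0,1\}$,*
$$\exp\bigl(tW_\epsilon(x,y,z)\bigr)=\sum_{k\ge0}\sigma_k^\epsilon\,\kappa_k\,\varphi_k(x)\varphi_k(y)\varphi_k(z),\tag{3}$$
*uniformly on $(S^1)^3$.*

*Proof.* The case $\epsilon=1$ follows from the case $\epsilon=0$ by inverting $x$. The coefficients of $K$ in the product basis are
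$$\kappa_{klm}=\int K(x,y,z)\,\varphi_k(x)\varphi_l(y)\varphi_m(z).$$
Lemma 2.1 and integration by parts give
$$\lambda_k\kappa_{klm}=\lambda_l\kappa_{klm}=\lambda_m\kappa_{klm}.$$
By Lemma 2.2, $\kappa_{klm}=0$ unless $k=l=m$. This proves (3) in $L^2$, with $\kappa_k=\kappa_{kkk}$.

For uniform convergence, let $R_N$ be $K$ minus the $N$th partial sum, and put $\Lambda=L_x+L_y+L_z$. Then $R_N$ and $\Lambda R_N$ are the tails of the expansions of the smooth functions $K$ and $\Lambda K$, so both tend to zero in $L^2$. The operator $P=1+D_x^2+D_y^2+D_z^2$ differs from $\Lambda$ by a bounded function, so $PR_N\to0$ in $L^2$ as well. Cauchy–Schwarz, applied to the Fourier series of $R_N$, gives
$$\sup|R_N|\le\Bigl(\sum_{m\in\mathbb Z^3}(1+|m|^2)^{-2}\Bigr)^{1/2}\,\|PR_N\|_{L^2}\longrightarrow0.\qquad∎$$

### 2.3 Integrals of graph potentials

*Proof of Theorem A.* Let $t$ be real and nonzero. The integrand of $\mathcal K_{\gamma,c}$ has one factor (3) for each vertex. Replace every factor by its $N$th partial sum and expand. Each term corresponds to a choice of an index $k_v\le N$ at every vertex $v$.

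By (2), integration over an edge joining $v$ to $w$ gives $\delta_{k_vk_w}$, which is $1$ for a loop. As $\gamma$ is connected, only the terms in which all $k_v$ have a common value $k$ survive. Such a term is
$$\prod_{v\in V}\sigma_k^{c(v)}\kappa_k\cdot\prod_{i=1}^n\varphi_k(z_i)=\sigma_k^\epsilon\,\kappa_k^{2g-2+n}\prod_{i=1}^n\varphi_k(z_i).$$
Uniform convergence lets us take $N\to\infty$, which proves (1).

Now take two colored graphs with the same $(g,n,\epsilon)$ and fix $z_1,\dots,z_n$. The two integrals are entire functions of $t$. By (1) they agree on $\mathbb R\setminus\{0\}$, hence everywhere. Symmetry is the special case in which the graphs differ only in the numbering of their leaves. ∎

## 3 The topological quantum field theory

### 3.1 Restricted bordisms

**The source.** Following [1, §3.1], the objects of $\mathrm{RBord}_2$ are finite disjoint unions of oriented circles. The morphisms are oriented bordisms, up to diffeomorphism relative to the boundary, in which every component is one of the following:

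- a surface of negative Euler characteristic;
- a *cylinder*, meaning an annulus with one incoming and one outgoing circle;
- a *handle*, meaning an annulus with two incoming circles.

**The target.** To a union of $m$ circles we assign $\mathcal H^{\otimes m}=L^2((S^1)^m)$, together with its dense subspace of smooth functions. Theorem B asserts that the construction below is a symmetric monoidal functor. Its operators preserve the smooth functions, and they are bounded for all bordisms without handle components.

A handle is sent to the evaluation pairing, as in [1]. This pairing is bounded as a bilinear form on $\mathcal H$, but not as a functional on the completed tensor product. That is why we keep track of dense subspaces. Remark 3.3 gives a norm for which handles are bounded too.

### 3.2 The functor

**Construction 3.1.** Let $M\colon E\to F$ be a morphism. Cut $M$ along disjoint circles into pairs of pants and annuli. Give a variable to each boundary circle and each cutting circle, with the rule that the two ends of an annulus share their variable.

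Call the variables of $F$ *outgoing*. Distinct circles of $F$ have distinct variables, because no component of $M$ is an annulus with two outgoing ends. For a smooth function $f$ put
$$\bigl(Z(M)f\bigr)(z_F)=\int f(z_E)\prod_{\text{pants }Y}K(z_{\partial Y}),\tag{4}$$
integrating over all variables that are not outgoing.

*Proof of Theorem B.* We first check that (4) is independent of the cuts. An annular component contains no pants and carries a single variable, however it is cut.

Consider any other component, with genus $g$ and $n$ boundary circles. Its variables correspond to the edges and leaves of the dual graph, whose vertices are the pants. This graph is connected and trivalent, with $n$ leaves and $2g-2+n$ vertices, so it has genus $g$. By Theorem A, integrating over its internal variables gives $\mathcal K_{g,n,0}$, whatever the cuts. Hence $Z(M)$ depends only on the diffeomorphism class of $M$.

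By (4), disjoint unions go to tensor products, and unions of cylinders go to the corresponding permutations of variables. In particular identities and braidings are preserved.

Let $M'\colon F\to G$ be a second morphism. Cut $M'\circ M$ along $F$ and along the cuts chosen for $M$ and $M'$. This identifies each outgoing variable of $M$ with the variable of the same circle in $M'$. The outgoing variables of $M$ are distinct, so no two variables of $M'$ become identified. The variables of $M'\circ M$ are therefore the non-outgoing variables of $M$ together with all variables of $M'$. Integrating over the former first gives
$$Z(M'\circ M)=Z(M')\circ Z(M).$$

Finally, a component of negative Euler characteristic acts through the smooth kernel $\mathcal K_{g,n,0}$, so its operator is Hilbert–Schmidt. Hence $Z(M)$ is bounded if $M$ has no handle components. A handle acts by the pairing $f\otimes h\mapsto\int fh$. ∎

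**Remark 3.2** (Orientation labels). In [1] a boundary circle carries a label $\epsilon\in\mathbb F_2$, and its variable enters as $z^{(-1)^\epsilon}$. Oppositely labeled circles are glued by contracting with the pairing $\langle x^i,x^j\rangle=\delta_{ij}$, extended bilinearly. Since $\langle f(x),h(x^{-1})\rangle=\int fh$, this contraction is our integration over an edge. The tensor assigned in [1] to a connected surface with labels $\epsilon_1,\dots,\epsilon_n$ is thus
$$\mathcal K_{g,n,0}\bigl(z_1^{(-1)^{\epsilon_1}},\dots,z_n^{(-1)^{\epsilon_n}}\bigr).$$
So $\mathrm Z^{\mathrm{gp}}(t)$ is $Z$ conjugated by the unitary involution $(Sf)(x)=f(x^{-1})$ on the circles labeled $1$. This conjugation preserves everything proved above.

**Remark 3.3** (Bounded handles). One can instead complete the smooth functions in the Sobolev norm
$$\|f\|^2=\sum_m|f_m|^2\prod_j(1+m_j^2),$$
where the $f_m$ are the Fourier coefficients. This gives the Hilbert tensor powers of $H^1(S^1)$. Operators with smooth kernels remain bounded, because their Fourier coefficients decay faster than any power. The handle $f\mapsto\sum_mf_{m,-m}$ is now bounded by Cauchy–Schwarz. By density, $Z$ extends to a symmetric monoidal functor from all of $\mathrm{RBord}_2$ to Hilbert spaces and bounded operators.

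## 4 Computing periods

We next recover the trace formula of [1, §4]. Put
$$\mathrm B(s)=\int e^{s(w+w^{-1})}\,dw=\sum_{m\ge0}\frac{s^{2m}}{m!^2}.$$
Let $T$ be the integral operator on $\mathcal H$ with kernel
$$T(x,y)=\mathrm B\bigl(t(x+y)\bigr)\,\mathrm B\bigl(t(x^{-1}+y^{-1})\bigr).$$

**Corollary 4.1.** *For $g\ge2$ and $t\in\mathbb C$ we have $\mathcal K_{g,0,\epsilon}=\operatorname{tr}(T^{g-1}S^\epsilon)$.*

*Proof.* A *bead* consists of two uncolored vertices joined by two edges, with one leaf at each vertex. Its potential is
$$W(x,u,v)+W(y,u,v)=(x+y)\Bigl(uv+\frac1{uv}\Bigr)+(x^{-1}+y^{-1})\Bigl(\frac uv+\frac vu\Bigr).$$
The map $(u,v)\mapsto(uv,u/v)$ is a surjective endomorphism of $(S^1)^2$, so it preserves Haar measure. The integral of a bead is therefore $T(x,y)$.

The operator $T^{g-1}S^\epsilon$ has a smooth kernel. It is thus of trace class, and its trace is the integral of the kernel over the diagonal. This is the integral of a closed necklace of $g-1$ beads with $\epsilon$ colored vertices. That graph has genus $g$, so Theorem A applies. ∎

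For real $t\ne0$, formula (1) for the bead shows that $T\varphi_k=\kappa_k^2\varphi_k$.

**Remark 4.2.** Let $A$ be the matrix of Fourier coefficients of $T(x,y)$. Then $T=AS=SA$, so the trace equals $\operatorname{tr}(A^{g-1}S^{\epsilon+g-1})$. The arXiv version of [1] prints the exponent as $\epsilon+g$. As a check on ours, $\operatorname{tr}(T^2)=1+24t^4+\cdots$, and $4!\cdot24=576$ is the value tabulated there for $g=3$ and even parity.

## 5 Elementary transformations revisited

Mutations played no role above. We finish by recalling them, and by showing that the original route can also be shortened to a proof without spectral theory. That proof does not give formula (1).

**Mutations.** Write $[m]=m+m^{-1}$. Two adjacent uncolored vertices contribute
$$W(z_1,z_2,x)+W(z_3,z_4,x)=\nu x+\frac\mu x,$$
where $\nu=[z_1z_2]+[z_3z_4]$ and $\mu=[z_1/z_2]+[z_3/z_4]$. The rule $[m][m']=[mm']+[m/m']$ gives
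$$\mu\nu=\sum_{i=1}^4\Bigl([z_i^2]+[z_1z_2z_3z_4/z_i^2]\Bigr).$$
This is symmetric in $z_1,\dots,z_4$, as observed in factored form in [1, §2.2]. If $\mu',\nu'$ are obtained by exchanging $z_2$ and $z_3$, the substitution $\nu'x'=\nu x$ therefore identifies $\nu x+\mu/x$ with $\nu'x'+\mu'/x'$. Inverting $z_1$, $z_4$ or both gives the colored cases. This is the invariance of graph potentials under elementary transformations.

**Independence of the graph without moves.** The constant term in $x$ of $\exp(t(\nu x+\mu/x))$ is $\sum_m t^{2m}(\mu\nu)^m/m!^2$, which is again symmetric. Hence the commutative product
$$(f*h)(z)=\iint K(x,y,z)f(x)h(y)\,dx\,dy$$
on continuous functions is associative.

Let $\gamma$ be an uncolored tree with $N$ leaves. Integrating $\mathcal K_{\gamma,0}$ against $f_1(z_1)\cdots f_{N-1}(z_{N-1})$ gives the $*$-product of the $f_i$, in some order and bracketing, evaluated at $z_N$. So all trees with $N$ numbered leaves give the same function $F_N$. Let $F_N^\epsilon$ be $F_N$ with its first argument raised to the power $(-1)^\epsilon$.

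Now let $(\gamma,c)$ be arbitrary. Inverting the variable of an edge between two distinct vertices preserves Haar measure and changes both colors. Since $\gamma$ is connected, $\mathcal K_{\gamma,c}$ depends on $c$ only through $\epsilon$. Cut the $g$ internal edges outside a spanning tree, which leaves a tree with $n+2g$ leaves. Give color $\epsilon$ to the vertex at its first leaf and color $0$ to all others. Then
$$\mathcal K_{\gamma,c}(z_1,\dots,z_n)=\int F^\epsilon_{n+2g}(z_1,\dots,z_n,w_1,w_1,\dots,w_g,w_g)\,dw_1\cdots dw_g,$$
which proves the last assertion of Theorem A again. This reduction from graphs to trees is standard in the theory of modular operads, see for instance [2].

## References

[1] P. Belmans, S. Galkin, S. Mukhopadhyay, *Graph potentials and topological quantum field theories*, Proc. London Math. Soc. 132 (2026), no. 4. arXiv:2205.07244.

[2] C. Berger, R. M. Kaufmann, *Trees, graphs and aggregates: a categorical perspective on combinatorial surface topology, geometry, and algebra*. arXiv:2201.10537.

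[3] E. A. Coddington, N. Levinson, *Theory of ordinary differential equations*, McGraw-Hill, 1955.

[4] A. Hatcher, W. Thurston, *A presentation for the mapping class group of a closed orientable surface*, Topology 19 (1980), 221–237.

[5] E. L. Ince, *A proof of the impossibility of the coexistence of two Mathieu functions*, Proc. Cambridge Philos. Soc. 21 (1922), 117–120.

[6] D. Klyuev, S. Raman, *Multiplication kernels for the analytic Langlands program in genus zero*. arXiv:2212.06932.

[7] M. Kontsevich, A. Odesskii, *Multiplication kernels*, Lett. Math. Phys. 111 (2021). arXiv:2105.04238.

[8] J. Meixner, F. W. Schäfke, *Mathieusche Funktionen und Sphäroidfunktionen*, Springer, 1954.

[9] E. T. Whittaker, G. N. Watson, *A course of modern analysis*, 4th ed., Cambridge University Press, 1927.
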